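\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}

\newcommand{\Adv}{{\bf Adv}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\Poi}{{\rm Poi}}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\Col}{{\rm Col}}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title{The Asymptotically Exact Advantage of Truncated Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discarding $m$ of the $n$ output bits of a random permutation is a standard way to build a Pseudo Random Function (PRF). Gilboa and Gueron determined, up to a constant factor, the best advantage $\Adv_{n,m}(q)$ that $q$ queries achieve against it. We determine it up to a factor $1+o(1)$, for all $m$ and $q$, as $n\to\infty$. The answer has a Poisson regime and a chi-square regime, and where they overlap,
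\begin{equation*}
\Adv_{n,m}(q)=(1+o(1))\erf\left(\frac{q}{4\cdot 2^{\frac{n+m}{2}}}\right).
\end{equation*}
We also allow truncation to be replaced by an arbitrary function on a set of size $N$. If that function takes its values with frequencies $p_1\geq p_2\geq\cdots$, then the advantage is
\begin{equation*}
\Theta\Bigg(\min\Bigg\{\frac qN\min_k\Big(\sqrt{k-1}+q\sum_{a>k}p_a\Big),\,1\Bigg\}\Bigg)
\end{equation*}
with absolute constants, and we again find its exact asymptotics. Equivalently, this determines the total variation distance between sampling with and without replacement for every urn.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $0\leq m<n$. An adversary has query access to a function from $\{0,1\}^n$ to $\{0,1\}^{n-m}$. The function is either uniformly random, or a uniformly random permutation of $\{0,1\}^n$ with its last $m$ output bits removed. After $q$ queries the adversary outputs a bit. Its \emph{advantage} is the absolute difference between the probabilities of the output $1$ in the two cases, and $\Adv_{n,m}(q)$ is the largest advantage of a computationally unbounded adversary. One query is useless and a repeated query reveals nothing, so we take $2\leq q\leq 2^n$.

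Truncation is one case of the following construction.
\begin{definition*}
Let $f$ be a function from $[N]:=\{1,\ldots,N\}$ onto $[K]$, where $K\geq2$. For $2\leq q\leq N$, let $\Adv_f(q)$ be the largest advantage with which $q$ queries distinguish $f\circ\pi$ from $f\circ\varphi$, where $\pi$ is a uniformly random permutation of $[N]$ and $\varphi:[N]\to[N]$ is a uniformly random function. We write $\ell_a:=|f^{-1}(a)|$ and $p_a:=\ell_a/N$, and label the values so that $p_1\geq\cdots\geq p_K$.
\end{definition*}
Think of $f$ as an urn with $\ell_a$ balls of colour $a$. Then $\Adv_f(q)$ is the total variation distance between the colours of $q$ draws without replacement and of $q$ draws with replacement. Truncation corresponds to $K=2^{n-m}$ colours with $2^m$ balls each.

The truncated permutation was proposed as a PRF by Hall et al.\ \cite{Hall}, and further upper bounds on its advantage were given by Bellare and Impagliazzo \cite{BI}. As observed in \cite{GGM}, a better bound follows from earlier work of Stam \cite{Stam}. Together with the birthday bound it gives, for every $f$,
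\begin{equation}\label{eq:Stam}
\Adv_f(q)\leq\min\left\{\frac{q(q-1)}{2N},\,\frac12\sqrt{\frac{(K-1)q(q-1)}{(N-1)(N-q+1)}},\,1\right\}.
\end{equation}
Gilboa and Gueron \cite{GG} proved that for truncation this has the right order:
\begin{equation}\label{eq:GG}
\Adv_{n,m}(q)=\Theta\left(\min\left\{\frac{q(q-1)}{2^n},\,\frac{q}{2^{\frac{n+m}{2}}},\,1\right\}\right).
\end{equation}
The constants in their upper and lower bounds are very far apart, and their proof uses the fact that all the $\ell_a$ are equal. This leaves two problems.

\begin{problem}\label{prob:exact}
Find $\Adv_{n,m}(q)$ up to a factor $1+o(1)$, for all $m$ and $q$.
\end{problem}
\begin{problem}\label{prob:general}
Find the order of magnitude of $\Adv_f(q)$, and then its exact asymptotics, for every $f$.
\end{problem}

The extreme cases are classical. If $K=N$, the advantage is the probability of a collision (see Freedman \cite{Freedman}). If $K=2$, its order of magnitude follows from the work of Ehm \cite{Ehm}, and Diaconis and Freedman \cite{DF} found its asymptotics for a balanced urn. For general urns, Mennink \cite{Mennink} derived security bounds from Stam's inequality. Refined estimates of the relative entropy appear in \cite{HM,JGK}. Recently, Han and Niles-Weed \cite[Corollary 1.5]{HNW} bounded the $\chi^2$ divergence by $O(Kq^2/N^2)$ when $q\sqrt K/N$ is below a small constant. These divergence estimates bound the advantage from above, but they do not determine it.

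\medskip
In this paper we solve both problems. All implied constants are absolute. We write ``$u\sim v$ as $t\to\infty$'' if $u/v\to1$ along \emph{every} sequence of admissible parameters along which $t\to\infty$. Thus the convergence is uniform in the other parameters, and it remains informative when the advantage is tiny. Recall that $\erf(z)=\frac2{\sqrt\pi}\int_0^ze^{-t^2}dt$.

\begin{thm}\label{thm:trunc}
Let $0\leq m<n$ and $2\leq q\leq 2^n$. Put $K:=2^{n-m}$ and $\lambda:=\binom q2/K$.
\begin{enumerate}
\item[(a)] As $K\to\infty$,
\[\Adv_{n,m}(q)\sim\dtv\left(\Poi(\lambda),\,\Poi\left((1-2^{-m})\lambda\right)\right).\]
\item[(b)] As $\lambda\to\infty$,
\[\Adv_{n,m}(q)\sim\dtv\left(\chi^2_{K-1},\,\left(1-\frac q{2^n}\right)\chi^2_{K-1}\right).\]
\item[(c)] As $\min\{K,\lambda\}\to\infty$,
\[\Adv_{n,m}(q)\sim\erf\left(\frac{q}{4\cdot2^{\frac{n+m}2}}\right).\]
\item[(d)] If $\Col$ is the number of equal pairs among $q$ independent uniform elements of $[K]$, then
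\[\Adv_{n,m}(q)=\left(1+O\left(\frac q{2^{\frac{n+m}2}}\right)\right)\frac{\E|\Col-\lambda|}{2^{m+1}}.\]
\end{enumerate}
\end{thm}
If $K$ and $\lambda$ are both bounded, then so is $q$, and the relative error in (d) tends to $0$ as $n\to\infty$. Hence Theorem \ref{thm:trunc} covers the whole range of Problem \ref{prob:exact}. For fixed $K$, part (b) is a local limit computation of the kind made in \cite{DF}; the point here is the uniformity.

Part (c) shows that when $m$ and $n-m$ are large, the number of queries needed for advantage $\frac12$ is asymptotic to
\[4\erf^{-1}(1/2)\cdot2^{\frac{n+m}2}=1.907\ldots\cdot2^{\frac{n+m}2}.\]
It also shows that when $K$ and $\lambda$ are large and the advantage is small, Stam's bound exceeds the truth by a factor of $\sqrt\pi+o(1)$.

\smallskip
For a general $f$, define
\begin{equation}\label{eq:kappa}
\kappa_f(q):=\min_{1\leq k\leq K}\Big(\sqrt{k-1}+q\sum_{a>k}p_a\Big).
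\end{equation}
\begin{thm}\label{thm:order}
For every $f$ and every $2\leq q\leq N$,
\[\Adv_f(q)=\Theta\left(\min\left\{\frac qN\,\kappa_f(q),\,1\right\}\right).\]
\end{thm}
When all the $p_a$ are equal, concavity shows that the minimum in \eqref{eq:kappa} is attained at $k=1$ or $k=K$, and we recover \eqref{eq:GG}. In general, \eqref{eq:Stam} is not tight. For example, if $\ell_2=1$ and both $K$ and $q$ are of order $N^{1/2}$, then \eqref{eq:Stam} gives $O(N^{-1/4})$, while the advantage is $\Theta(N^{-1/2})$. On the other hand, we always have $\min\{\sqrt{K-1},(K-1)q/N\}\leq\kappa_f(q)\leq\sqrt{K-1}$. So, whatever $f$ is, the advantage is bounded away from $0$ exactly when $q=\Omega(N/\sqrt K)$.

To state the exact asymptotics, let $d_a$ be the number of replies equal to $a$. Put
\begin{equation}\label{eq:Z}
Z:=\sum_{a=1}^K\frac1{\ell_a}\binom{d_a}2-\frac1N\binom q2,\qquad A_f(q):=\frac12\E|Z|,
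\end{equation}
where the expectation refers to draws with replacement. For $0<y\leq 1$, put
\[B_f(y):=\dtv\Big(\bigotimes_{a=2}^K\Bin(\ell_a,y),\,\bigotimes_{a=2}^K\Poi(\ell_ay)\Big).\]
Note that the most frequent colour is omitted from both products.

\begin{thm}\label{thm:exact}
Let $f$ be as above and let $2\leq q\leq N$.
\begin{enumerate}
\item[(a)] We have $A_f(q)=\Theta\left(\frac qN\kappa_f(q)\right)$ and
\[\Adv_f(q)=A_f(q)\left(1+O\left(A_f(q)+\frac qN\right)\right).\]
The same estimate holds for the advantage of the weighted collision test, which outputs $1$ if and only if $Z<0$.
\item[(b)] As $q\to\infty$, we have $\Adv_f(q)\sim B_f(q/N)$.
\end{enumerate}
\end{thm}
If $q$ is bounded and $N\to\infty$, then the relative error in (a) tends to $0$. So the two parts again cover all cases. Neither error term in (a) can be dropped. For $K=N\to\infty$ and $\binom q2/N\to\lambda<1$, the quantities $\Adv_f$ and $A_f$ tend to $1-e^{-\lambda}$ and $\lambda e^{-\lambda}$. For $K=2$, $\ell_2=1$, $N\to\infty$ and $q/N\to x<\frac12$, they tend to $x(1-e^{-x})$ and $x^2(1-\frac x2)e^{-x}$. We do not give rates of convergence in Theorem \ref{thm:trunc}(a)--(c) or in Theorem \ref{thm:exact}(b).

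\smallskip
The main step is to linearize the likelihood ratio in $L^1$, treating frequent colours in $L^2$ and rare colours by a martingale expansion. The use of a collision statistic and of its fourth moment follows \cite{GG}. Isolating the low-order terms of an orthogonal expansion of sampling without replacement is in the spirit of Dinur \cite{Dinur} and of \cite{HNW}. Expressions like \eqref{eq:kappa} are familiar from Rademacher sums \cite{MS}.

\section{Notation and Preliminaries}\label{sec:notation}
We abbreviate $\kappa=\kappa_f(q)$ and $A=A_f(q)$, and set
\[x:=\frac qN,\qquad\mu_a:=qp_a=x\ell_a,\qquad\mu_{>k}:=\sum_{a>k}\mu_a,\qquad\rho:=1-p_1.\]
Note that $x\leq\kappa\leq\sqrt{K-1}$, and that $\kappa=q\rho$ whenever $\kappa<1$. We write $(t)_k:=t(t-1)\cdots(t-k+1)$ and $W_t(k):=(t)_k/t^k$.

Let $\omega_1,\omega_2,\ldots$ be independent colours with law $p=(p_a)$. Unless stated otherwise, expectations and norms refer to this sequence. The density of $j\leq N$ draws without replacement, relative to $j$ draws with replacement, is
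\[R_j:=\frac{\prod_aW_{\ell_a}(d_a)}{W_N(j)},\]
where the counts $d_a$ refer to $\omega_1,\ldots,\omega_j$. With $R:=R_q$,
\begin{equation}\label{eq:AdvR}
\Adv_f(q)=\frac12\E|R-1|=\E(R-1)_+.
\end{equation}
This is nondecreasing in $q$, and we set it to $0$ for $q\leq1$.

Let $h(a,b):=\mathbf 1_{a=b}/p_a-1$. This is the kernel of the orthogonal projection of $L^2(p)$ onto the functions of mean zero. In particular,
\begin{equation}\label{eq:h}
\E h(a,\omega_1)=0,\qquad\E h(a,\omega_1)h(\omega_1,b)=h(a,b),\qquad\E|h(a,\omega_1)|=2(1-p_a).
\end{equation}
Consequently $\E|h(\omega_1,\omega_2)|\leq4\rho$ and $\E h(\omega_1,\omega_2)^2=K-1$. Directly from the definitions,
\begin{gather}
Z=\frac1N\sum_{1\leq i<j\leq q}h(\omega_i,\omega_j),\qquad\E Z=0,\qquad\E Z^2=\binom q2\frac{K-1}{N^2},\label{eq:Zh}\\
R_{j+1}-R_j=-\frac{R_j}{N-j}\sum_{i=1}^jh(\omega_i,\omega_{j+1}).\label{eq:step}
\end{gather}

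We will often merge colours, possibly into a single one. Primes denote the quantities of the merged urn. The conditional expectation of $Z$, given the merged sequence, is $Z'$. Hence merging does not increase $\E|Z|$.

Suppose in particular that one set $C$ of colours, containing the colour $1$, is merged. Let
\[N_C:=\sum_{a\in C}\ell_a,\qquad\mu_C:=xN_C,\qquad\rho_C:=1-\frac{\ell_1}{N_C},\qquad D:=\sum_{a\in C}d_a.\]
Given the merged sequence, the $D$ replies in $C$ are drawn with replacement from the urn formed by the colours of $C$. Let $R''$ and $Z''$ be the quantities $R$ and $Z$ for these $D$ draws from that urn. If $D>N_C$, then $R=R'=0$ and we set $R'':=1$. With this notation,
\begin{equation}\label{eq:split}
R=R'R'',\qquad Z=Z'+Z'',\qquad\E\left[R'\,(D)_k\right]\leq\E(D)_k\leq\mu_C^k.
\end{equation}

Finally, for $0<y<1$ let $G_{\ell,y}(d):=W_\ell(d)(1-y)^{\ell-d}e^{\ell y}$ be the density of $\Bin(\ell,y)$ relative to $\Poi(\ell y)$. We need the following facts about it. They are essentially known (see \cite{DW} for (a), and \cite{ZH} for the method of (b)), and we prove them in the appendix.

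\begin{lemma}\label{lem:G}
Let $\mu:=\ell y$, let $Y$ have the law $\Poi(\mu)$, and let $V:=\left((Y-\mu)^2-Y\right)/\mu$.
\begin{enumerate}
\item[(a)] $G_{\ell,y}(d)\leq(1-y)^{-\min\{d,1\}}$. In particular, $\dtv(\Bin(\ell,y),\Poi(\ell y))\leq y$.
\item[(b)] $\E V=0$, $\E V^2=2$ and $\E V^4=O(1+\mu^{-2})$. If $y\leq\frac12$, then $G_{\ell,y}(Y)=1-\frac y2V+\eta$, where $\E\eta=\E\eta V=0$ and $\E\eta^2=O(y^3)$. In particular, $\E G_{\ell,y}(Y)^2=1+O(y^2)$.
\item[(c)] If $y$ is bounded away from $1$ and $\mu\to\infty$, then uniformly for integers $d=\mu+u\sqrt\mu$ with $u$ bounded,
\[\ln G_{\ell,y}(d)=\frac12\ln\frac1{1-y}-\frac{yu^2}{2(1-y)}+o(y).\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorems \ref{thm:order} and \ref{thm:exact}(a)}\label{sec:order}
The proofs rest on four technical lemmas. The first two, proved in Section \ref{sec:rare}, control rare colours and the dependence on the number of queries.

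\begin{lemma}\label{lem:rare}
The following hold for every urn.
\begin{subequations}
\begin{align}
\E|Z|&\leq2\rho(q)_2/N&&(q\geq0),\label{eq:rareZ}\\
\E|R_{j'}-R_j|&\leq4\rho\left((j')_2-(j)_2\right)/N&&(0\leq j\leq j'\leq N),\label{eq:rareR}\\
\E|R-1+Z|&=O\left(\rho(q)_2(q+q^2\rho)/N^2\right)&&(0\leq q\leq N).\label{eq:rareRZ}
\end{align}
\end{subequations}
\end{lemma}

\begin{lemma}\label{lem:incr}
Let $0\leq j\leq j'\leq N/2$ and $\delta:=\left((j')_2-(j)_2\right)/q^2$. Then
\[\E|R_{j'}-R_j|=O\left(x\kappa(\sqrt\delta+\delta)\right).\]
\end{lemma}

The other two are proved in Sections \ref{sec:frequent} and \ref{sec:A}, respectively.

\begin{lemma}\label{lem:frequent}
If $x\sqrt K\leq\frac12$, then $\|R-1+Z\|_2^2=O\left(x^4K^2+x^4\sum_a\mu_a^{-1}\right)$.
\end{lemma}

\begin{lemma}\label{lem:A}
$A=\Theta(x\kappa)$.
\end{lemma}

We combine them to linearize the likelihood ratio.

\begin{proposition}\label{prop:linear}
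$\E|R-1+Z|=O(A^2+Ax)$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:A} throughout. If $\kappa<1$, then $\kappa=q\rho$ and the claim is \eqref{eq:rareRZ}. If $x\kappa>\frac13$, then $\E|R-1+Z|\leq2+2A=O(A^2)$. So assume that $\kappa\geq1$ and $x\kappa\leq\frac13$. We show that $\E|R-1+Z|=O(x^2\kappa^2)$.

Let $H:=\{a\geq2\mid\mu_a\geq1/\kappa\}$, and merge the set $C:=[K]\setminus H$. Put $\nu:=\rho_C\mu_C=\sum_{a\in C\setminus\{1\}}\mu_a$. If $k$ attains the minimum in \eqref{eq:kappa}, then $k-1\leq\kappa\sqrt{k-1}$, and hence
\[|H|\leq k-1+\kappa\mu_{>k}\leq\kappa^2,\qquad\nu\leq\frac{k-1}\kappa+\mu_{>k}\leq\kappa.\]
By \eqref{eq:split},
\begin{equation}\label{eq:three}
R-1+Z=(R'-1+Z')+R'(R''-1+Z'')-(R'-1)Z''.
\end{equation}

If $H$ is empty, the first term vanishes. Otherwise the merged urn has $K'\leq2\kappa^2$ colours, so $x\sqrt{K'}\leq\frac12$. Each of them has expected count at least $1/\kappa$, since $\mu_C\geq\mu_1$. Lemma \ref{lem:frequent} and \eqref{eq:Zh} then give
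\[\|R'-1+Z'\|_2=O(x^2\kappa^2),\qquad\|R'-1\|_2=O(x\kappa).\]

For the second term, condition on the merged sequence and apply \eqref{eq:rareRZ} to the urn $C$. We have $(D)_2D=(D)_3+2(D)_2$ and $(D)_2D^2=(D)_4+5(D)_3+4(D)_2$. So \eqref{eq:split} and $N_C=\mu_C/x$ yield
\[\E R'|R''-1+Z''|=O\left(\frac{\E\left[R'\rho_C(D)_2(D+D^2\rho_C)\right]}{N_C^2}\right)=O\left(x^2(1+\nu)^2\right)=O(x^2\kappa^2).\]

For the third term, $(D)_2^2=(D)_4+4(D)_3+2(D)_2$ gives $\|(D)_2\|_2\leq\mu_C(\mu_C+2)$. Apply \eqref{eq:rareZ} conditionally, and then the Cauchy--Schwarz inequality:
\[\E|(R'-1)Z''|\leq\frac{2\rho_C}{N_C}\|R'-1\|_2\,\|(D)_2\|_2\leq2x(\nu+2)\|R'-1\|_2=O(x^2\kappa^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
The order of $A$ is given by Lemma \ref{lem:A}. Since $\E Z=0$, we have $A=\E(-Z)_+$. Hence both $\E(R-1)_+$ and $\E\left[(R-1)\mathbf 1_{Z<0}\right]$ differ from $A$ by at most $\E|R-1+Z|$. Apply Proposition \ref{prop:linear}.
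\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $s(q):=x\kappa$, and note that $s(q)\geq x^2$. For $q\leq N/2$, the upper bound is Lemma \ref{lem:incr} with $j=0$ and $j'=q$. For $q>N/2$ it is trivial, since then $s(q)>\frac14$.

By Theorem \ref{thm:exact}(a) and $x\leq\sqrt{s(q)}$, there is an absolute $c>0$ such that $\Adv_f(q)=\Omega(s(q))$ whenever $s(q)\leq c$. The same bound holds for $q=2$ with no condition, because \eqref{eq:step} gives $\Adv_f(2)=\frac N{N-1}A_f(2)$.

Now suppose that $s(q)>c$. Let $q_0$ be the largest integer in $[2,q)$ with $s(q_0)\leq c$, or $q_0:=2$ if there is none. Since $s(j+1)\leq\frac94s(j)$ for $j\geq2$, we have $s(q_0)\geq\frac49c$. Therefore $\Adv_f(q)\geq\Adv_f(q_0)=\Omega(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}(b)}\label{sec:poisson}
Independent $\Bin(\ell_a,y)$ variables, $a\in[K]$, are the colour counts of $J$ draws without replacement, where $J$ has the law $\Bin(N,y)$. Independent $\Poi(\ell_ay)$ variables are the counts of $\Poi(Ny)$ draws with replacement. By Lemma \ref{lem:G}(a), restoring the colour $1$ in the definition of $B_f(y)$ changes the distance by at most $y$. So does replacing the Poisson number of draws by $J$. Since $R_j$ depends only on the counts,
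\begin{equation}\label{eq:poissonize}
|B_f(y)-\E\Adv_f(J)|\leq2y\qquad(0<y<1).
\end{equation}
Independent thinning shows that $B_f$ is nondecreasing. Let $Y_a$ be independent $\Poi(\mu_a)$ variables. For $x<1$,
\begin{equation}\label{eq:Rtilde}
R=\frac{\prod_{a\geq1}G_{\ell_a,x}(d_a)}{G_{N,x}(q)},\qquad B_f(x)=\E(\tilde R-1)_+,\quad\text{where}\quad\tilde R:=\prod_{a\geq2}G_{\ell_a,x}(Y_a).
\end{equation}

Consider a sequence of instances with $q\to\infty$. It suffices to find a subsequence along which $\Adv_f(q)\sim B_f(x)$. So we may assume that $Kx^2$, $\kappa$ and $x$ converge in $[0,\infty]$. In Cases 2--5 below, $Kx^2$ is bounded.

\medskip\noindent\emph{Case 1: $Kx^2\to\infty$.}
We show that both quantities tend to $1$. Let $y:=\min\{x/2,K^{-1/4}\}$, so that $y\to0$ and $Ky^2\to\infty$. Form the statistic $V$ of Lemma \ref{lem:G}, with parameter $y$, for each colour $a\geq2$, and sum these statistics. Under the Poisson laws the sum has mean $0$ and variance $2(K-1)$. Under the binomial laws it has mean $-y(K-1)$, by Lemma \ref{lem:G}(b), and variance at most $4(K-1)$, by Lemma \ref{lem:G}(a). Chebyshev's inequality gives $B_f(y)\to1$, and hence $B_f(x)\to1$. Since $\E J\leq q/2$, we also get from \eqref{eq:poissonize} that
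\[\Adv_f(q)\geq B_f(y)-2y-\Pr(J>q)\to1.\]

\medskip\noindent\emph{Case 2: $\kappa\to\infty$.}
Here $x\kappa\leq x\sqrt K$ is bounded, so $x\to0$ and $\Adv_f(q)=\Theta(x\kappa)$. Take $y=x$ in \eqref{eq:poissonize}. Then $J$ has mean $q$ and variance at most $q$. Thus $\Pr(J>N/2)=O(x/N)$ and $\E|(J)_2-(q)_2|=O(q^{3/2})$. By Lemma \ref{lem:incr},
\[|B_f(x)-\Adv_f(q)|\leq2x+\E|\Adv_f(J)-\Adv_f(q)|=O\left(x+x\kappa q^{-1/4}\right)=o(x\kappa).\]

\medskip\noindent\emph{Case 3: $\kappa\to0$.}
Eventually $x\leq\kappa=q\rho$. We show that both quantities are asymptotic to $x\kappa$. Let $D:=q-d_1$. Then
\begin{equation}\label{eq:oneoff}
-Z\leq\frac1N\left(\binom q2-\frac1{p_1}\binom{q-D}2\right)\leq xD,\qquad\text{and}\qquad-Z=\frac{(q-1)(2-q\rho)}{2N(1-\rho)}\ \text{ if }D=1.
\end{equation}
Moreover, $\Pr(D=1)\sim\kappa$ and $\E[D\mathbf 1_{D\geq2}]\leq\kappa^2$. Hence $A=\E(-Z)_+\sim x\kappa$, and $\Adv_f(q)\sim A$ by Theorem \ref{thm:exact}(a).

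Next, $\tilde D:=\sum_{a\geq2}Y_a$ has the law $\Poi(\kappa)$, and $\tilde R\leq(1-x)^{-\tilde D}$ by Lemma \ref{lem:G}(a). So the event $\tilde D=0$ contributes nothing to $\E(\tilde R-1)_+$, and the event $\tilde D\geq2$ contributes $O(x\kappa^2)$. If $\tilde D=1$, then $\tilde R=(1-x)^{-1}\left((1-x)e^x\right)^{\kappa/x}=1+x+o(x)$. Hence $B_f(x)\sim x\kappa$.

\medskip\noindent\emph{Case 4: $\kappa$ has a positive finite limit and $\lim x<1$.}
Here $\Adv_f(q)=\Theta(x)$, so it is enough to show that the two quantities differ by $o(x)$. The minimizing $k$ in \eqref{eq:kappa} is bounded, and so is $\mu_{>k}$. After passing to a subsequence, there is therefore a fixed $r\geq1$ such that $\mu_1,\ldots,\mu_r\to\infty$ and $\nu:=\mu_{>r}$ is bounded. Let
\[D:=\sum_{a>r}d_a,\quad\tilde D:=\sum_{a>r}Y_a,\quad S:=\sum_{a=1}^r\frac{(d_a-\mu_a)^2}{\mu_a},\quad\tilde S:=\sum_{a=2}^r\frac{(Y_a-\mu_a)^2}{\mu_a}.\]
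The totals $D$ and $\tilde D$ have the laws $\Bin(q,\nu/q)$ and $\Poi(\nu)$. Given their totals, $(d_a)_{a>r}$ and $(Y_a)_{a>r}$ have the same law. So these two vectors are within $\nu/q\to0$ in total variation.

Given $(d_a)_{a>r}$ with $D$ bounded, the vector $(d_a)_{a\leq r}$ is multinomial with means $\mu_a+O(1)\to\infty$. By the multivariate central limit theorem, the conditional law of $S$ tends to $\chi^2_{r-1}$. The variable $\tilde S$ has the same limit and is independent of $(Y_a)_{a>r}$. We can therefore couple the two models so that $(d_a)_{a>r}=(Y_a)_{a>r}$ with probability tending to $1$, and $S-\tilde S\to0$ in probability.

Apply Lemma \ref{lem:G}(c) to the colours $a\leq r$ and to the denominator in \eqref{eq:Rtilde}. This gives
\begin{equation}\label{eq:local}
R=(1-x)^{-\frac{r-1}2}\exp\left(-\frac{xS}{2(1-x)}+o_P(x)\right)\prod_{a>r}G_{\ell_a,x}(d_a),
\end{equation}
where $o_P(x)/x\to0$ in probability. The same formula holds for $\tilde R$, with $\tilde S$ and $Y_a$ in place of $S$ and $d_a$.

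Eventually $G_{N,x}(q)\geq1$, by Lemma \ref{lem:G}(c). Lemma \ref{lem:G}(a) then gives $R\leq(1-x)^{-(r+D)}$ and $\tilde R\leq(1-x)^{-(r+\tilde D)}$. Every fixed exponential moment of $D$ and $\tilde D$ is bounded, so $(R-1)_+/x$ and $(\tilde R-1)_+/x$ are bounded in $L^2$. By \eqref{eq:local}, their difference tends to $0$ in probability, and hence in mean.

\medskip\noindent\emph{Case 5: $x\to1$.}
Now $K$ is bounded. We may assume that either $(\ell_2,\ldots,\ell_K)$ is constant or $\ell_2\to\infty$.

In the first situation, consider the vector of counts of the colours $a\geq2$, which determines $d_1$. Without replacement, and also under the binomial laws, it equals $(\ell_a)_{a\geq2}$ with probability tending to $1$. With replacement, and also under the Poisson laws, its law tends to $\bigotimes_{a\geq2}\Poi(\ell_a)$. So both distances have the same positive limit.

In the second situation, the count of the colour $2$ has mean $\mu_2\to\infty$ in all four models. Its variance is $o(\mu_2)$ without replacement and under the binomial law. In the other two models it is asymptotically normal with variance at least $\mu_2/2$. So both distances tend to $1$.\qed

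\section{Proof of Theorem \ref{thm:trunc}}\label{sec:trunc}
Write $M:=2^m$ and $\varepsilon:=x\sqrt K=q/2^{\frac{n+m}2}$. For truncation,
\[Z=\frac{\Col-\lambda}M,\qquad\kappa=\Theta\left(\min\{q,\sqrt K\}\right),\qquad\frac\lambda{M^2}=\left(1-\frac1q\right)\frac{\varepsilon^2}2.\]
Since $A+x=O(\varepsilon)$, part (d) is a special case of Theorem \ref{thm:exact}(a).

For the other parts, we express the two distances in (a) and (b) as $\E(L_1-1)_+$ and $\E(L_2-1)_+$, where
\[L_1:=e^{\lambda/M}\left(1-\frac1M\right)^Y,\qquad L_2:=(1-x)^{-\frac{K-1}2}\exp\left(-\frac{xT}{2(1-x)}\right).\]
Here $Y$ has the law $\Poi(\lambda)$, $T$ has the law $\chi^2_{K-1}$, and $0^0=1$. The second expression requires $x<1$; for $x=1$ the distance is $1$. By passing to subsequences, it is enough to treat the three regimes in the following propositions.

\begin{proposition}
If $K\to\infty$ and $\lambda$ is bounded, then the asymptotic formula (a) holds.
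\end{proposition}
\begin{proof}
Here $q=O(\sqrt K)$, so $x\to0$, $\Adv_{n,m}(q)=\Theta(\lambda/M)$, and $-\ln W_N(q)\sim\lambda/M$. The probability that some colour appears three times is at most $q^3/K^2\to0$. Outside this event,
\[R=\left(1-\frac1M\right)^{\Col}\Big/W_N(q).\]

We use the Chen--Stein bound \cite{AGG}. Suppose that each indicator $I_e$ is independent of the family of indicators outside a neighbourhood of $e$. Then the distance of $\sum I_e$ from the Poisson law with the same mean is at most $\sum\E I_e\E I_{e'}+\sum_{e\neq e'}\E I_eI_{e'}$, where both sums run over neighbouring pairs. For collisions, the neighbours of a pair of indices are the pairs that intersect it, and the bound is $O(q^3/K^2)$.

We may thus couple $\Col$ and $Y$ to be equal with probability tending to $1$. Then $R-L_1=o(\lambda/M)$ with probability tending to $1$. Since $R\leq1/W_N(q)$ and $L_1\leq e^{\lambda/M}$ always hold, both $(R-1)_+$ and $(L_1-1)_+$ are $O(\lambda/M)$. Hence their expectations differ by $o(\lambda/M)$.
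\end{proof}

\begin{proposition}
If $K$ is fixed and $\lambda\to\infty$, then the asymptotic formula (b) holds.
\end{proposition}
\begin{proof}
We may assume that $x$ converges. If $x\to1$, then both sides tend to $1$, by Case 5 of Section \ref{sec:poisson}. Otherwise we are in Case 4, with $r=K$. Couple $S$ and $T$ so that $S-T\to0$ in probability. By \eqref{eq:local}, $R-L_2=o_P(x)$. Both $R$ and $L_2$ are eventually at most $(1-x)^{-K}$. So $\E(R-1)_+-\E(L_2-1)_+=o(x)$, while $\Adv_{n,m}(q)=\Theta(x)$.
\end{proof}

\begin{proposition}
If $K\to\infty$ and $\lambda\to\infty$, then $\Adv_{n,m}(q)$ and the distances in (a) and (b) are all asymptotic to $\erf(\varepsilon/4)$.
\end{proposition}
\begin{proof}
We may assume that $\varepsilon\to\varepsilon_0\in[0,\infty]$. If $\varepsilon_0=\infty$, the advantage tends to $1$ by Case 1 of Section \ref{sec:poisson}, and the two distances tend to $1$ by Chebyshev's inequality. So let $\varepsilon_0<\infty$. Then $x\to0$ and $M\to\infty$.

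Let $\Gamma$ be normal with mean $-\varepsilon_0/4$ and variance $\frac12$. Suppose that $L\geq0$ satisfies
\begin{equation}\label{eq:LAN}
\E L=1,\qquad\E L^2=1+O(\varepsilon^2),\qquad\varepsilon^{-1}\ln L\to\Gamma\text{ in distribution}.
\end{equation}
Then $(L-1)/\varepsilon$ is bounded in $L^2$. Hence $\E(L-1)_+/\varepsilon$ tends to $\E(e^{\varepsilon_0\Gamma}-1)_+/\varepsilon_0=\erf(\varepsilon_0/4)/\varepsilon_0$ if $\varepsilon_0>0$, and to $\E\Gamma_+=1/(2\sqrt\pi)$ if $\varepsilon_0=0$. In both cases $\E(L-1)_+\sim\erf(\varepsilon/4)$. By Theorem \ref{thm:exact}(b), it remains to verify \eqref{eq:LAN} for $L_1$, $L_2$ and $\tilde R$.

We have $\E L_1^2=e^{\lambda/M^2}$, $\E L_2^2=(1-x^2)^{-\frac{K-1}2}$, and
\[\ln L_1=(Y-\lambda)\ln\left(1-\frac1M\right)-(1+o(1))\frac{\varepsilon^2}4,\qquad\ln L_2=-\frac{x(T-K+1)}{2(1-x)}-(1+o(1))\frac{\varepsilon^2}4.\]
So \eqref{eq:LAN} holds for both, by the asymptotic normality of $Y$ and $T$.

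By Lemma \ref{lem:G}(b), $\tilde R=\prod_{a\geq2}(1+\zeta_a)$ with independent, identically distributed $\zeta_a=-\frac x2V_a+\eta_a$, and $\E\tilde R^2=(1+O(x^2))^{K-1}=1+O(\varepsilon^2)$. As $\mu_a=q/K$,
\[K^{-2}\sum_a\E V_a^4=O\left(\frac1K+\frac K{q^2}\right)\to0.\]
Hence $\sum V_a/\sqrt K$ tends in distribution to a centred normal variable of variance $2$. Also $\sum V_a^2/K\to2$ and $\max|V_a|/\sqrt K\to0$ in probability. The $\eta_a$ are centred, and $\sum\E\eta_a^2=O(x\varepsilon^2)=o(\varepsilon^2)$. It follows that $\sum\zeta_a/\varepsilon$ tends to a centred normal variable of variance $\frac12$, while $\sum\zeta_a^2/\varepsilon^2\to\frac12$ and $\max|\zeta_a|\to0$ in probability. Thus $\ln\tilde R=\sum\zeta_a-(\frac12+o_P(1))\sum\zeta_a^2$ satisfies \eqref{eq:LAN}.
\end{proof}

\section{Proof of Lemmas \ref{lem:rare} and \ref{lem:incr}}\label{sec:rare}
Let $\E_*$ denote expectation for draws without replacement. Let $p^{(i)}_a:=(\ell_a-d_a)/(N-i)$ be the composition of the urn after $i<N$ such draws.

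\begin{proof}[Proof of Lemma \ref{lem:rare}]
The bound \eqref{eq:rareZ} follows from \eqref{eq:Zh} and $\E|h(\omega_1,\omega_2)|\leq4\rho$.

For \eqref{eq:rareR}, it suffices to show that $\E|R_{i+1}-R_i|\leq8i\rho/N$ for $i<N$. Each single draw without replacement has the law $p$. So for $i\leq N/2$, \eqref{eq:h} and \eqref{eq:step} give
\[\E|R_{i+1}-R_i|\leq\frac1{N-i}\sum_{s=1}^i\E_*\left[2(1-p_{\omega_s})\right]\leq\frac{4i\rho}{N-i}\leq\frac{8i\rho}N.\]
For $i>N/2$, compare both $p^{(i)}$ and $p$ with the point mass at the colour $1$:
\[\E|R_{i+1}-R_i|=2\E_*\dtv(p^{(i)},p)\leq2\E_*(1-p_1^{(i)})+2\rho=4\rho\leq\frac{8i\rho}N.\]

If $q>N/2$, then \eqref{eq:rareRZ} follows from \eqref{eq:rareZ}, \eqref{eq:rareR} and the triangle inequality. Let $q\leq N/2$. By \eqref{eq:Zh} and \eqref{eq:step},
\begin{equation}\label{eq:remainder}
R-1+Z=-\sum_{1\leq i\leq j<q}h(\omega_i,\omega_{j+1})\,\frac{R_j-1+j/N}{N-j}.
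\end{equation}
Given $\omega_i=a$, the variable $R_j$ is the density of $j-1$ draws without replacement from the urn with one ball of colour $a$ removed. Such a sample is a sample from the full urn conditioned to miss that ball, an event of probability $1-(j-1)/N$. Hence, by \eqref{eq:rareR},
\[\E\left[|R_j-1|\,\big|\,\omega_i=a\right]\leq\frac{2(j-1)}N+\E|R_{j-1}-1|=O\left(\frac{q+q^2\rho}N\right),\]
uniformly in $a$. Given $\omega_i$, the variables $R_j$ and $\omega_{j+1}$ are independent. So each of the $\binom q2$ terms of \eqref{eq:remainder} has $L^1$ norm $O\left(\rho(q+q^2\rho)/N^2\right)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:incr}]
Let $k$ attain the minimum in \eqref{eq:kappa}, and merge $C:=\{1\}\cup\{k+1,\ldots,K\}$. The merged urn has $k$ colours. Write
\[R_{j'}-R_j=(R'_{j'}-R'_j)R''_j+R'_{j'}(R''_{j'}-R''_j).\]

Given the merged sequence, $R''_j$ has mean $1$. So the first term has $L^1$ norm $\E|R'_{j'}-R'_j|$, which we bound by Stam's argument \cite{Stam}. As a function of $j'$ draws, $R'_j$ is the density of $j$ draws without replacement followed by $j'-j$ independent draws from the full urn. Use Pinsker's inequality, the chain rule, and the fact that relative entropy is at most the $\chi^2$ divergence. With $p$ and $p^{(i)}$ now referring to the merged urn, the hypergeometric variance formula gives
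\[\left(\E|R'_{j'}-R'_j|\right)^2\leq2\sum_{i=j}^{j'-1}\E_*\sum_a\frac{(p_a^{(i)}-p_a)^2}{p_a}=2\sum_{i=j}^{j'-1}\frac{i(k-1)}{(N-1)(N-i)}=O\left(x^2(k-1)\delta\right).\]

For the second term, let $D_j$ be the number of the first $j$ replies that lie in $C$. Any two draws without replacement both lie in $C$ with probability at most $(N_C/N)^2$. Applying \eqref{eq:rareR} conditionally to the urn $C$, we obtain
\[\E R'_{j'}|R''_{j'}-R''_j|\leq\frac{4\rho_C}{N_C}\E_*\left[(D_{j'})_2-(D_j)_2\right]\leq\frac{4\rho_CN_C}{N^2}\,q^2\delta=4x\mu_{>k}\delta.\]
Since $\sqrt{k-1}+\mu_{>k}=\kappa$, the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{lem:frequent}}\label{sec:frequent}
Consider the orthogonal (Hoeffding) decomposition
\[R_j=\sum_{I\subseteq[j]}r_{|I|}\left((\omega_i)_{i\in I}\right),\qquad r_k(a_1,\ldots,a_k)=\E\Big[R_k\prod_{i=1}^kh(a_i,\omega_i)\Big].\]
The functions $r_k$ do not depend on $j$, because any $k$ of the draws without replacement have density $R_k$. With $w_k:=\|r_k\|_2^2$, we have $\E R_j^2=\sum_k\binom jkw_k$, which is nondecreasing in $j$. By \eqref{eq:step}, $r_0=1$, $r_1=0$ and $r_2=-h/(N-1)$. Therefore
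\begin{equation}\label{eq:levels}
\|R-1+Z\|_2^2=\frac{\E Z^2}{(N-1)^2}+\binom q3w_3+\sum_{k\geq4}\binom qkw_k.
\end{equation}
The first term is $O(x^2K/N^2)=O(x^4K)$.

For the second term we may assume that $q\geq3$. Each function $u\mapsto h(a,f(u))$ sums to zero over $[N]$. By inclusion--exclusion,
\[r_3(a_1,a_2,a_3)=\frac1{(N)_3}\sum_{u_1,u_2,u_3\text{ distinct}}\ \prod_{i=1}^3h(a_i,f(u_i))=\frac{2N}{(N)_3}\sum_bp_b\prod_{i=1}^3h(a_i,b).\]
By \eqref{eq:h}, $w_3=\left(2N/(N)_3\right)^2\E h(\omega_1,\omega_2)^3$. Since $h$ is negative off the diagonal,
\begin{equation}\label{eq:h3}
\E h(\omega_1,\omega_2)^3\leq\sum_ap_a^{-1}.
\end{equation}
Hence $\binom q3w_3=O\left(x^4\sum_a\mu_a^{-1}\right)$.

For the last term of \eqref{eq:levels} we compare with a larger sample. Let $q':=\lfloor N/(2\sqrt K)\rfloor$ and $y:=q'/N$. Then $q'\geq q$ and $q'\geq N/(4\sqrt K)$. We claim that $\E R_{q'}^2=O(1)$. (For a smaller constant in the definition of $q'$, this also follows from \cite{HNW}.)

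Let $\beta_j$ and $\gamma_j$ be the probabilities of the value $j$ under $\Bin(N,y)$ and $\Poi(q')$. At a vector of counts with sum $j\leq N$, the density of $\bigotimes_a\Bin(\ell_a,y)$ relative to $\bigotimes_a\Poi(\ell_ay)$ is $(\beta_j/\gamma_j)R_j$. We compute its second moment in two ways. By Lemma \ref{lem:G}(b) and the Cauchy--Schwarz inequality,
\[\left(1+O(y^2)\right)^K=\sum_{j=0}^N\frac{\beta_j^2}{\gamma_j}\E R_j^2\geq\Big(\sum_{j\geq q'}\beta_j\Big)^2\E R_{q'}^2\geq\frac14\E R_{q'}^2.\]
The last step uses the fact that an integer mean of a binomial law is also a median \cite{JS}. As $Ky^2\leq\frac14$, the claim follows. Finally, $\binom qk\leq(q/q')^k\binom{q'}k$, and so
\[\sum_{k\geq4}\binom qkw_k\leq\left(\frac q{q'}\right)^4\E R_{q'}^2=O(x^4K^2).\]
This proves the lemma.\qed

\section{Proof of Lemma \ref{lem:A}}\label{sec:A}
For the upper bound, merge the same set $C$ as in the proof of Lemma \ref{lem:incr}. By \eqref{eq:Zh}, \eqref{eq:split} and \eqref{eq:rareZ},
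\[\E|Z|\leq\|Z'\|_2+\frac{2\rho_C}{N_C}\E(D)_2\leq x\sqrt{k-1}+2x\mu_{>k}\leq2x\kappa.\]

For the lower bound, suppose first that $\kappa<1$, so that $\kappa=q\rho$. Exactly one reply differs from the colour $1$ with probability $q\rho(1-\rho)^{q-1}\geq\kappa/e$. On this event the identity in \eqref{eq:oneoff}, which holds for every urn, gives $-Z\geq(q-1)/(2N)\geq x/4$. Hence $A\geq x\kappa/(4e)$.

Now suppose that $\kappa\geq1$, and let $t:=1/(4\kappa)$. Call $\mu_a$ the weight of the colour $a$. Leave alone the $k\geq0$ colours of weight at least $t$. Pack the others greedily into $g$ groups, each of weight in $[t,2t)$, until the remainder has weight less than $t$. With $K':=k+g$, the definition of $\kappa$ gives
\[\kappa\leq\sqrt{(k-1)_+}+\mu_{>k}\leq\sqrt{(K'-1)_+}+(2K'+1)t.\]
If $K'\leq1$, the right-hand side is at most $\frac34$. If $2\leq K'<\kappa^2/4$, it is less than $\frac12\kappa+\frac3{16}\kappa$. Both are impossible, so $K'\geq\max\{2,\kappa^2/4\}$.

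Merge each group into one colour, and add the remainder to any one of the $K'$ resulting colours. Each colour now has weight at least $t\geq1/(8\sqrt{K'})$. We show in the appendix that for every urn,
\begin{equation}\label{eq:fourth}
\E Z^4=O\Big(x^4\Big(K^2+\sum_a\mu_a^{-1}+\sum_a\mu_a^{-2}\Big)\Big).
\end{equation}
For the merged urn this gives $\E Z'^4=O(x^4K'^2)$, whereas $\E Z'^2=\Omega(x^2K')$ by \eqref{eq:Zh}. By H\"older's inequality,
\[\E|Z|\geq\E|Z'|\geq\frac{(\E Z'^2)^{3/2}}{(\E Z'^4)^{1/2}}=\Omega(x\sqrt{K'})=\Omega(x\kappa).\]
This proves the lemma.\qed

\appendix
\section{Proof of Lemma \ref{lem:G} and of \eqref{eq:fourth}}
\begin{proof}[Proof of Lemma \ref{lem:G}]
Write $G=G_{\ell,y}$. Then $G(0)=((1-y)e^y)^\ell\leq1$, and $G(d)=0$ for $d>\ell$. Let $F(v):=\ln\frac{\ell-v}{\ell-\mu}$, a decreasing function that vanishes at $\mu$. Since $G(i+1)/G(i)=e^{F(i)}$ and $\ln G(0)=-\int_0^\mu F$, we have
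\begin{equation}\label{eq:F}
\ln G(d)=\sum_{i=0}^{d-1}F(i)-\int_0^\mu F(v)\,dv\qquad(0\leq d\leq\ell).
\end{equation}
The sum is at most $F(0)+\int_0^\mu F$, and $F(0)=\ln\frac1{1-y}$. This proves (a).

In (c), eventually $|F'|=O(1/\ell)$ and $|F''|=O(1/\ell^2)$ on $[0,\max\{d,\mu\}]$, with constants depending on the distance of $y$ from $1$. Applying the trapezoid rule to \eqref{eq:F} gives
\[\ln G(d)=\frac{F(0)-F(d)}2+\int_\mu^dF(v)\,dv+O\left(\frac d{\ell^2}\right)=\frac{F(0)}2-\frac{(d-\mu)^2}{2(\ell-\mu)}+O\left(\frac y{\sqrt\mu}\right),\]
which proves (c).

For (b), define the Charlier polynomials $c_k$ by $(1+z)^Ye^{-\mu z}=\sum_kc_k(Y)z^k/k!$. They form an orthogonal basis of $L^2(\Poi(\mu))$, with $\E c_k(Y)^2=k!\mu^k$ and $c_2(Y)=\mu V$. This gives the first two moments of $V$. If $\mu\geq1$, then $\E V^4=O(1)$, since $(Y-\mu)/\sqrt\mu$ and $Y/\mu$ have bounded moments. If $\mu<1$, write $V=(Y)_2/\mu-2Y+\mu$ and use $\E(Y)_2^4=O(\mu^2)$ to get $\E V^4=O(\mu^{-2})$.

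Let $b_k$ be the coefficient of $w^k$ in $\left((1+w)e^{-w}\right)^\ell$, so that $b_0=1$, $b_1=0$ and $b_2=-\ell/2$. The binomial generating function shows that $\E[G(Y)c_k(Y)]=k!\,b_ky^k$. Hence the Charlier expansion of $G(Y)$ begins with $1-\frac y2V$, and the rest of it, $\eta$, satisfies
\[\E\eta^2=\sum_{k\geq3}k!\,b_k^2(y/\ell)^k.\]
For complex $w$ we have $|(1+w)e^{-w}|^2=(1+2\Re w+|w|^2)e^{-2\Re w}\leq e^{|w|^2}$. Cauchy's estimate on the circle $|w|^2=k/\ell$ therefore gives $b_k^2\leq(e\ell/k)^k$. Thus $\E\eta^2\leq\sum_{k\geq3}e\sqrt k\,y^k=O(y^3)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fourth}]
Expand $\E(NZ)^4$ using \eqref{eq:Zh}. Each term corresponds to a multigraph with four edges on $[q]$, and it vanishes if some vertex has degree $1$. By \eqref{eq:h} and \eqref{eq:h3}, the remaining terms are as follows.
\begin{itemize}
\item There are $O(q^4)$ terms from two disjoint double edges, each equal to $(K-1)^2$.
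\item There are $O(q^4)$ terms from $4$-cycles, each equal to $K-1$.
\item There are $O(q^3)$ terms from two adjacent double edges, each equal to $\E h(\omega_1,\omega_1)^2\leq\sum_ap_a^{-1}$.
\item There are $O(q^3)$ terms from triangles with one doubled edge, each equal to $\E h(\omega_1,\omega_2)^3\leq\sum_ap_a^{-1}$.
\item There are $O(q^2)$ terms from quadruple edges, each equal to $\E h(\omega_1,\omega_2)^4\leq1+\sum_ap_a^{-2}$.
\end{itemize}
Summing, and substituting $p_a=\mu_a/q$, gives \eqref{eq:fourth}.
\end{proof}

\end{document}
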